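# When can cross-validation train on the future? Necessary and sufficient conditions without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cross-validation (CV) for time series usually trains on observations later than those it predicts. Existing justifications assume a mixing condition or restrict the learning algorithm. We determine when the practice is justified for arbitrary algorithms and for all stationary processes whose past carries finite information about the next observation. This class contains every finite-alphabet and every nondeterministic Gaussian stationary process.

A scheme that trains on the complement of its test set is reliable throughout this class if and only if it withholds a fixed fraction of the sample, in runs whose average length diverges. The $h$-block and $hv$-block schemes are reliable if and only if the withheld interval is proportional to the sample size. Thus contiguous $K$-fold CV with fixed $K$ needs neither mixing nor a halo, while any scheme whose training fraction tends to one can be made to select an arbitrarily worse model.

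The positive results follow from a finite-sample oracle inequality that holds for every joint law. For $\mathsf{ARX}(p,q)$ processes, including those with unit roots, we compute the worst-case contamination of a test block exactly, and show that the halo needed to remove it is governed by $p^2$ rather than by the mixing time.

## 1 Overview

Most CV schemes for time series fit a model to data recorded after the observations it must predict. This keeps training sets large and allows every observation to be tested. The danger is that later data give away the answers, so that CV rewards interpolation instead of forecasting.

Cooper et al. (2023) compared leave-one-out (LOO), $K$-fold, $h$-block, $hv$-block and leave-future-out (LFO) CV for Bayesian autoregressions. In their experiments, joint scores outperformed pointwise scores under strong dependence, and schemes that used the future outperformed LFO. They advised weighing contamination by future data against the loss of training data, but did not bound that contamination. The question goes back to Burman et al. (1994), who had to decide how much to delete around a test point when the dependence structure is unknown. They chose a fixed fraction of the sample as a precaution.

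The usual theoretical answer is to assume mixing and to delete a halo longer than the mixing time. This excludes long memory and is uninformative near a unit root. We give an answer that needs no mixing condition and places no restriction on the candidates. Table 1 summarizes it.

| Scheme | Reliable for every finite-information stationary process |
|---|---|
| LFO | always |
| Contiguous $K$-fold | if and only if $K$ is bounded |
| $K$-fold with blocks of length $b$ dealt in rotation | if and only if $K$ is bounded and $b\to\infty$ |
| $h$-block | if and only if $\liminf h/T>0$ |
| $hv$-block | if and only if $\liminf (h+v)/T>0$ |
| LOO | never |

*Table 1. Consequences of Theorem 3 for a sample of length $T\to\infty$.*

Two facts explain the table. First, the information shared by adjacent stretches of a stationary series grows more slowly than their length. The future therefore cannot reveal a fixed fraction of the sample that is withheld in long runs. Second, a stationary series can spend an arbitrarily small part of its entropy on redundancy at many scales. The future can then reveal any vanishing fraction.

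### 1.1 Contributions

- We give necessary and sufficient conditions for reliable CV among arbitrary candidates, covering all the schemes above (Theorem 3 and Corollary 4).
- We prove an oracle inequality for the logarithmic score with no assumption on dependence (Theorem 5). Its contamination term is exactly the largest advantage that any candidate can gain from future data.
- We show that the critical growth rate for the number of folds is logarithmic in $T$ (Proposition 7).
- For $\mathsf{ARX}(p,q)$ data we find the worst-case contamination, and an adverse selection bound that is uniform up to and including unit roots (Theorem 8 and Corollary 9).

For practitioners who compare flexible models under unknown dependence, the results suggest a few folds made of long runs, scored jointly. A halo that is short relative to the sample gives no general protection.

Section 2 sets up the problem and reviews earlier work. Section 3 gives two examples of adverse selection, and Section 4 contains the general theory. Section 5 treats autoregressions, and Section 6 concludes. Proofs are in the Appendix.

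## 2 Background

### 2.1 Serially dependent data

We observe $y=(y_1,\dots,y_T)$ with law $P$, where each $y_t$ lies in a standard Borel space. Write $y_A=(y_t)_{t\in A}$ and $y_{<t}=(y_1,\dots,y_{t-1})$. Let $p_t$ be the conditional law of $y_t$ given $y_{<t}$. Any exogenous regressors are fixed and known. Mutual information $I$ is in nats, and we use its standard properties (Gray, 2011).

The *predictive information* of a stationary process (Bialek et al., 2001) is
$$\mathcal E(a)=I\big(y_1,\dots,y_a;\,(y_s)_{s\le0}\big).$$
We say the process has *finite information* if $\mathcal E(1)<\infty$. This holds for:

- every process on a finite alphabet;
- every Gaussian process whose spectral density has an integrable logarithm;
- every finite-variance signal observed with independent Gaussian white noise.

Ergodicity is not required. Put $I_i=I(y_1;y_{1-i},\dots,y_0)$, with $I_0=0$. Then $I_i\uparrow\mathcal E(1)$, and the chain rule gives $\mathcal E(a)=\sum_{i=0}^{a-1}\{\mathcal E(1)-I_i\}$. So under finite information, and after linear interpolation,
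$$\mathcal E\text{ is nondecreasing and concave},\qquad \mathcal E(0)=0,\qquad \mathcal E(a)/a\to0. \tag{2.1}$$

### 2.2 Predictive model selection

A *scheme* consists of $K$ pairs of disjoint sets $\mathsf{test}_k,\mathsf{train}_k\subset\{1,\dots,T\}$, with $|\mathsf{test}_k|=n$. Times outside $\mathsf{train}_k$ are *withheld*. We call $(k,t)$ a *scored pair* if $t\in\mathsf{test}_k$, and write $\langle\cdot\rangle$ for the average over the $Kn$ scored pairs.

We assume that testing is spread over the sample: no time lies in more than $\kappa Kn/T$ test sets, for a constant $\kappa$. The standard schemes satisfy this with $\kappa\le2$ when test blocks and warm-up periods occupy at most half the sample. Random schemes are treated conditionally on the draw.

A *candidate* $M$ is any rule that issues, at each scored pair, a forecast $q^M_{k,t}$ that is a measurable function of $y_{<t}$ and $y_{\mathsf{train}_k}$. Given a scoring rule $\mathsf s$, define
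$$\widehat S(M)=\big\langle \mathsf s(q^M_{k,t},y_t)\big\rangle,\qquad S(M)=\Big\langle\int \mathsf s(q^M_{k,t},x)\,p_t(dx)\Big\rangle .$$
CV selects a maximizer $\widehat M$ of $\widehat S$ over a finite set $\mathcal M$.

The benchmark $S$ is the score that the same forecasts would expect to earn if each outcome were drawn afresh given its past, as in real forecasting. It is the usual benchmark for sequential forecasts (Lai et al., 2011). For i.i.d. data and rules fitted to the training set, it is the average test score of the $K$ fitted rules. We condition on the past because, without mixing, one path need not be informative about an independent replicate.

For the logarithmic score, we assume that $p_t$ has a density and that forecasts are positive densities, with respect to a common measure $\mu$. If the forecasts are the successive conditionals of a predictive density for $y_{\mathsf{test}_k}$, then $T\widehat S$ is the joint estimator of Cooper et al. (2023). If they are its marginals, $T\widehat S$ is their pointwise estimator.

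We measure excess risk by Rényi divergences:
$$R_\nu(M)=\big\langle D_\nu(p_t\,\|\,q^M_{k,t})\big\rangle,\qquad D_\nu(p\,\|\,q)=\frac1{\nu-1}\log\int p^\nu q^{1-\nu}\,d\mu .$$
The Kullback–Leibler (KL) case $\nu=1$ is the amount by which $S(M)$ falls short of the true forecasts. The case $\nu=1/2$ dominates the average squared Hellinger distance.

**Definition 1 (Reliable).** A sequence of schemes is *reliable* for a process if both of the following hold whenever $\log|\mathcal M|=o(T)$.

1. Under the logarithmic score, $\mathbb E\big[R_{1-\alpha}(\widehat M)-\min_M R_{1+\alpha}(M)\big]_+\to0$ for every $\alpha\in(0,1)$.
2. Under any score with values in $[0,1]$, $\mathbb E\max_M|\widehat S(M)-S(M)|\to0$.

It is *universally reliable* if it is reliable for every stationary process with finite information.

### 2.3 CV schemes for serial dependence

Two numbers describe a scored pair. The *gap* $G_{k,t}$ is the distance from $t$ to the next training time, and is infinite if there is none. The *reserve* $N_{k,t}$ is the number of withheld times in $[t,T]$. We consider two conditions as $T\to\infty$.

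- **(L) Long runs.** $\langle\mathbf 1\{G\le\ell\}\rangle\to0$ for every fixed $\ell$.
- **(F) Fixed fraction.** The number $\eta=\lim_{u\downarrow0}\limsup_T\langle\mathbf 1\{N\le uT\}\rangle$ is zero.

Condition (L) does not require a halo, since most points of a long test block are far from its end. If every fold withholds $o(T)$ observations, then $\eta=1$.

Burman et al. (1994) and Racine (2000) introduced the halo schemes. Bergmeir et al. (2018) justify $K$-fold CV for autoregressions with uncorrelated errors. Garnier et al. (2022) analyze a single hold-out sample from a uniformly ergodic Markov chain.

The closest work is by Li (2026), who bounds the bias of an arbitrary learner by a $\beta$-mixing coefficient at the gap, and concludes that the harm from future data depends on their distance and not their amount. Nakul et al. (2026) prove consistency of a leave-a-window-out estimator under mixing and stability. Young (2026) compares blocked and random folds for a field that is constant on independent blocks. These papers use unconditional benchmarks. To our knowledge, no earlier work characterizes the reliable schemes. Without mixing, we find that a diverging distance is not enough and that the amount withheld is decisive.

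Several of our tools are borrowed. The change of measure follows Russo and Zou (2016) and Xu and Raginsky (2017), and the use of Rényi divergences follows Zhang (2006). Identity (A.3) is a form of the conservation law for directed information (Massey and Massey, 2005). The examples descend from the bilaterally deterministic processes of Ornstein and Weiss (1975); see also Verdú and Weissman (2008).

## 3 Two examples of adverse selection

We first show what can go wrong when too little is withheld. Integrals over frequencies are normalized so that $f\equiv1$ is the spectral density of standard white noise.

**Proposition 2 (Failure of (F)).** *Suppose $\eta>0$. Fix $\varepsilon\in(0,1/4)$ and $c>1$.*

*(a) There is a centered stationary Gaussian process, with spectral density $f\le1$ and $\int\log f\ge-\varepsilon$, for which the following holds. Let $M_A$ be standard Gaussian white noise, and let $M_B$ be the Gaussian model with spectral density $cf$. Let each issue its exact conditional density given $y_{<t}$ and $y_{\mathsf{train}_k}$. Their KL rates from the truth are, respectively, at most $\varepsilon/2$ and equal to $\frac12(\log c-1+1/c)$. Along a subsequence,*
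$$\Pr(\widehat M=M_B)\to1,\qquad R_{1/2}(M_B)\to\infty,\qquad \mathbb E R_{3/2}(M_A)\le2\varepsilon .$$

*(b) Score a guess of a binary outcome by one if it is correct and zero otherwise. There is a stationary ergodic binary process on which every candidate has $\mathbb ES\le\frac12+\sqrt\varepsilon$, yet some candidate has $\limsup\mathbb E(\widehat S-S)\ge\eta(\frac12-\sqrt\varepsilon)$. If $\eta=1$, its CV accuracy tends to one along a subsequence.*

The processes depend on the sequence of schemes, but not on $T$. The candidates in (a) are ordinary ones. When the training set is the complement of the test set, $T\widehat S(M_B)$ is the usual joint CV score of a stationary Gaussian model.

## 4 Reliable CV schemes

### 4.1 Necessary and sufficient conditions

Let $G_{\min}$ be the smallest gap of a scheme. Let $r_k$ be the number of maximal withheld runs in fold $k$ that contain a test point, and let $\bar r$ be the average of the $r_k$.

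**Theorem 3 (Reliability).**

*(a) If (L) holds and $\liminf\max\{n,G_{\min}\}/T>0$, the schemes are universally reliable.*

*(b) If (L) or (F) fails, the schemes are unreliable for some stationary ergodic binary process and for some stationary ergodic Gaussian process with finite information. In each case two candidates suffice.*

The two parts meet for the standard families.

**Corollary 4 (Standard schemes).**

*(a) Suppose each training set is the complement of its test set, the test sets being otherwise arbitrary. The schemes are universally reliable if and only if $\liminf n/T>0$ and $\bar r=o(T)$.*

*(b) Suppose each test set is an interval of length $b$, and each training set omits only that interval and a halo of $h$ points on either side. The schemes are universally reliable if and only if $\liminf(b+h)/T>0$.*

The precaution of Burman et al. (1994) is therefore both necessary and sufficient for $h$-block CV. Contiguous $K$-fold CV obtains the same protection without a halo. It can test every observation while training on any fixed fraction of the sample below one.

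Finite information cannot be dropped. Take the non-mixing autoregression $y_t=(y_{t-1}+e_t)/2$, where the $e_t$ are fair bits (Andrews, 1984). The binary expansion of any later observation reveals $y_t$ exactly.

### 4.2 Finite-sample guarantees

Define the *leakage* of a scheme by
$$\lambda=\big\langle I(y_t;\,y_{\mathsf{train}_k}\mid y_{<t})\big\rangle .$$
When it is finite, Gibbs' inequality gives
$$\sup_M\ \mathbb E\big[\widehat S(M)-\langle\log p_t(y_t)\rangle\big]=\lambda \tag{4.1}$$
under the logarithmic score. The supremum is approached by using the true conditional density given $y_{<t}$ and the training data. No candidate beats $p_t$ on the benchmark $S$, so all of this advantage is contamination.

**Theorem 5 (Oracle inequality).** *Let $P$ be arbitrary. Put $L=\log(2|\mathcal M|+1)$ and $\rho=\lambda+L/n$. Under the logarithmic score, for every $\alpha\in(0,1)$,*
$$\mathbb E\big[R_{1-\alpha}(\widehat M)-\min_M R_{1+\alpha}(M)\big]_+\le 2\rho/\alpha .$$
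*Under any score with values in $[0,1]$,*
$$\mathbb E\max_M|\widehat S(M)-S(M)|\le\sqrt{\rho/2}.$$
*If $G_{\min}\ge2\ell$ for an integer $1\le\ell\le T$, both bounds also hold with*
$$\rho=\frac\kappa T\sum_B\Big\{I\big(y_B;\,y_{(\max B+\ell,\,T]}\mid y_{<\min B}\big)+L\Big\}, \tag{4.2}$$
*where $B$ runs over a partition of $\{1,\dots,T\}$ into $\lceil T/\ell\rceil$ intervals of length at most $\ell$.*

The second form serves schemes with small test sets and long halos. To use the first form, we need to bound $\lambda$.

**Proposition 6 (Leakage and predictive information).** *For a stationary process with finite information,*
$$\lambda\le\frac{\bar r}{n}\,\mathcal E(T/\bar r).$$
*For a hidden Markov process with $d$ states, stationary or not, $\lambda\le(\bar r/n)\log d$.*

For contiguous $K$-fold CV this gives
$$\rho\le K\,\frac{\mathcal E(T)+L}{T}.$$
The remainder is $K(\log d+L)/T$ for every $d$-state hidden Markov process, however slowly it mixes.

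Long memory costs only a logarithm in the standard example. Gaussian fractionally integrated noise of order $\delta\in(0,1/2)$ has partial autocorrelations $\delta/(j-\delta)$ (Hosking, 1981). Hence
$$\mathcal E(T)=-\tfrac12\sum_{j\ge1}\min(j,T)\log\Big\{1-\frac{\delta^2}{(j-\delta)^2}\Big\}\sim\frac{\delta^2}2\log T .$$

These bounds cover joint and pointwise scores, but the two compare different forecasts. Suppose the true model predicts a test block of length $b$ by its marginal law. Scored jointly, it has $\mathbb ER_1\le\mathcal E(b)/b$, which vanishes as $b$ grows. Scored pointwise, it has $\mathbb ER_1\to\mathcal E(1)$ and ties with the i.i.d. model that has the same marginal distribution.

### 4.3 The number of folds

The convergence in Theorem 3 may be slow for a particular process. On a finite alphabet, however, there is a distribution-free limit on how many sample sizes can be bad.

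**Proposition 7 (Number of folds).** *Consider contiguous $K$-fold CV without a halo, and stationary processes on a finite alphabet $\mathcal A$ with at least two symbols.*

*(a) For fixed $K$ and every such process, the leakages at the sample sizes $T=K2^j$, $j\ge0$, sum to at most $K\lceil\log_2K\rceil\log|\mathcal A|$.*

*(b) At $T=2^j$, use $K_j$ folds, where $K_j\le\sqrt T$ is a power of two. Then $\liminf_j\lambda=0$ for every such process if and only if $\sum_j1/K_j=\infty$.*

With $K$ of order $\log T$, leakage therefore vanishes along a subsequence for every process. With $K$ of order $(\log T)^{1.01}$, some process leaks at every large dyadic sample size.

## 5 Detailed case study

We now return to the $\mathsf{ARX}(p,q)$ process
$$y_t=\phi_1y_{t-1}+\dots+\phi_py_{t-p}+z_t^\top\beta+\sigma\varepsilon_t,$$
with $p\ge1$, fixed initial values and i.i.d. standard normal errors. We assume only that $\phi(z)=1-\sum_i\phi_iz^i$ has no zero in the open unit disc. The candidates remain arbitrary. Define
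$$\Lambda_p(b)=\frac12\sum_{i,j=1}^p\log\frac{b+i+j-1}{i+j-1}\ \le\ \frac{p^2}2\log(1+b).$$

### 5.1 Worst-case leakage

**Theorem 8 (Leakage in autoregressions).**

*(a) If $\mathsf{test}_k$ is an interval of length $b$, then*
$$\sum_{t\in\mathsf{test}_k}I(y_t;\,y_{\mathsf{train}_k}\mid y_{<t})\le\Lambda_p(b).$$
*Equality holds if $\phi(z)=(1-z)^p$ and the $p$ times following the interval are training times.*

*(b) In any scheme, a scored pair with gap $G$ satisfies*
$$I(y_t;\,y_{\mathsf{train}_k}\mid y_{<t})\le\frac32\,\frac{p^2}{G+p}.$$
*If $\phi(z)=(1-z)^p$ and $t+G,\dots,t+G+p-1$ are training times, the left side is at least $p^2/\{4(G+p)\}$.*

Neither bound involves the persistence of the series or the regressors. For $h$-block CV with $h+p=o(T)$, the worst-case leakage is of order $p^2/(h+p)$. By (4.1), a halo removes contamination uniformly over this class if and only if $h/p^2\to\infty$. In particular, a halo of $p$ points is not enough.

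The restriction on the roots is needed. For $p=1$, a block of length $b$ leaks $\frac12\log\sum_{i=0}^b\phi_1^{2i}$, which is linear in $b$ when $|\phi_1|>1$.

### 5.2 Required sample size

**Corollary 9 (Adverse selection).** *Suppose the test sets are intervals of length $b$, and let $\alpha,\gamma\in(0,1)$. With probability at least $1-\gamma$,*
$$R_{1-\alpha}(\widehat M)\le\min_MR_{1+\alpha}(M)+\frac{2}{\alpha b}\Big\{\Lambda_p(b)+p+L+3\log\frac1\gamma\Big\}.$$

Suppose that two candidates satisfy $R_{1/2}(M_B)-R_{3/2}(M_A)\ge\Delta$ with probability at least $1-\gamma$. Then contiguous $K$-fold CV has adverse selection rate at most $2\gamma$ as soon as
$$T>\frac{4K}{\Delta}\Big\{\frac{p^2}2\log(1+T)+p+\log5+3\log\frac1\gamma\Big\}.$$
Persistence affects this sample size only through the separation $\Delta$.

## 6 Discussion and conclusion

For the standard schemes, we have identified exactly when arbitrary forecasters may be trained on future data from a stationary series with finite information. LFO is not the only safe design, and a diverging halo is not always safe. What is needed is to withhold a fixed fraction of the sample in long runs.

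The leakage bound also extends to random fields. Order the sites of a box in $\mathbb Z^d$ lexicographically, and suppose that the information between a site and its lexicographic past is finite. The terms of (A.3) are then bounded, and are uniformly small at sites far from the withheld set and from the edge of the box. So $\lambda\to0$ when the withheld set is tested in full, fills a fixed fraction of the box, and has a boundary of negligible volume.

The results have three limits. First, as with hold-out oracle inequalities for independent data, the guarantees concern the rules fitted within the folds. Transferring them to a refit on the full sample requires further assumptions on the learner. Second, the negative results concern worst cases, and LOO can work well for restricted candidates (Bergmeir et al., 2018). Third, Theorem 3 leaves some nonstandard designs unclassified, such as those that scatter $o(T)$ test points among many halos.

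## Appendix: Proofs

### A.1 Positive results

For disjoint $A,F\subset\{1,\dots,T\}$, put
$$\Lambda(A,F)=\sum_{t\in A}I(y_t;\,y_F\mid y_{<t}).$$
This is nondecreasing in both sets, and $\lambda=(Kn)^{-1}\sum_k\Lambda(\mathsf{test}_k,\mathsf{train}_k)$.

Define a law $Q_{A,F}$ as follows. Draw $y_F$ from its true law. Then draw the other coordinates in time order, using $p_t$ for $t\in A$ and $P(\cdot\mid y_{<t},y_F)$ otherwise. Using the latter kernel throughout would give $P$, so the chain rule yields
$$\mathrm{KL}(P\,\|\,Q_{A,F})=\Lambda(A,F). \tag{A.1}$$

**Lemma 10.** *For $t\in A$ and $1\le i\le2|\mathcal M|$, let $\xi^i_t$ be a function of $(y_{\le t},y_F)$ with $\int\exp(\xi^i_t)\,p_t(dy_t)\le1$. Put*
$$V=\log\Big(1+\sum_i\exp\sum_{t\in A}\xi_t^i\Big).$$
*Then $\mathbb E_{Q_{A,F}}e^V\le e^L$ and $\mathbb EV\le\Lambda(A,F)+L$.*

*Proof.* Under $Q_{A,F}$, the running products of the $\exp(\xi_t^i)$ are supermartingales for the filtration $\sigma(y_{\le t},y_F)$. This gives the first claim. The second follows from (A.1) and the Donsker–Varadhan inequality $\mathbb E_PV\le\mathrm{KL}(P\|Q)+\log\mathbb E_Qe^V$. ∎

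*Proof of Theorem 5.* Divide the scored pairs into groups, each with sets $A_j,F_j$ and a weight $w_j$.

- For the first form, a group is a fold. Take $A_j=\mathsf{test}_k$, $F_j=\mathsf{train}_k$ and $w_j=1/(Kn)$.
- For (4.2), a group consists of the pairs whose time lies in one interval $B$. Take $A_j=B$, $F_j=(\max B+\ell,T]$ and $w_j=\kappa/T$.

In both cases, a forecast for time $t$ in group $j$ is a function of $(y_{<t},y_{F_j})$. In the second case this is because $t+G_{k,t}\ge t+2\ell>\max B+\ell$. Also, group $j$ contains at most $Knw_j$ pairs with any given time, and $\sum_jw_j\{\Lambda(A_j,F_j)+L\}=\rho$.

Suppose each scored pair carries variables $\xi^i_{k,t}$, $1\le i\le 2|\mathcal M|$, which are functions of $(y_{\le t},y_{\mathsf{train}_k})$ with $\int\exp(\xi^i_{k,t})\,p_t(dy_t)\le1$. Within group $j$, add the variables at time $t$ and divide by $Knw_j$. The coefficients sum to at most one, so by convexity the result satisfies the same inequality. Lemma 10 now gives variables $V_j\ge0$ such that
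$$\max_i\langle\xi^i\rangle\le V:=\sum_jw_jV_j,\qquad\mathbb EV\le\rho. \tag{A.2}$$

For a bounded score and $\zeta>0$, take for each candidate
$$\xi^\pm=\pm\zeta\Big\{\mathsf s(q,y_t)-\int\mathsf s(q,x)\,p_t(dx)\Big\}-\frac{\zeta^2}8 .$$
Hoeffding's lemma supplies the required inequality. Thus $\mathbb E\max_M|\widehat S-S|\le\rho/\zeta+\zeta/8$, and we take $\zeta=\sqrt{8\rho}$.

For the logarithmic score, take
$$\xi^\pm=\pm\alpha\log\frac{q(y_t)}{p_t(y_t)}-\log\int p_t^{1\mp\alpha}q^{\pm\alpha}\,d\mu ,$$
allowing the value $-\infty$. Put $\Gamma(M)=\widehat S(M)-\langle\log p_t(y_t)\rangle$. Then
$$\langle\xi^+\rangle=\alpha\{\Gamma(M)+R_{1-\alpha}(M)\},\qquad\langle\xi^-\rangle=-\alpha\{\Gamma(M)+R_{1+\alpha}(M)\}.$$
Since $\widehat M$ maximizes $\Gamma$, (A.2) gives, for every $M$,
$$R_{1-\alpha}(\widehat M)\le V/\alpha-\Gamma(\widehat M)\le V/\alpha-\Gamma(M)\le2V/\alpha+R_{1+\alpha}(M).\qquad∎$$

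*Proof of Proposition 6.* Let $W$ be the union of the $r_k$ withheld runs that contain test points, and let $U$ be its complement. Then $\Lambda(\mathsf{test}_k,\mathsf{train}_k)\le\Lambda(W,U)$.

The law $Q_{W,U}$ can also be generated entirely in time order. At $t\in W$ we use $p_t$, and at $s\in U$ we use the true conditional law given the earlier coordinates in $U$. Applying the chain rule to (A.1) in this order gives
$$\Lambda(W,U)=\sum_{s\in U}I\big(y_s;\,y_{W\cap[1,s)}\mid y_{U\cap[1,s)}\big). \tag{A.3}$$

The terms before the first run of $W$ vanish. If $s$ lies in a later maximal run $D$ of $U$, its term is at most $I(y_s;y_{<\min D}\mid y_{D\cap[1,s)})$. The run $D$ therefore contributes at most $I(y_D;y_{<\min D})$, and there are at most $r_k$ such runs.

For a hidden Markov process, each contribution is at most $\log d$, because the dependence passes through one hidden state. For a stationary process it is at most $\mathcal E(|D|)$, so (2.1) bounds the total by $r_k\mathcal E(T/r_k)$. This is concave in $r_k$, and averaging over folds completes the proof. ∎

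*Proof of Theorem 3(a).* At most $T/\ell$ withheld runs have length at least $\ell$. A test point in a shorter run has $G\le\ell$, unless that run ends at $T$. Hence
$$\bar r\le T/\ell+1+n\langle\mathbf 1\{G\le\ell\}\rangle$$
for every $\ell$, and (L) implies $T/\bar r\to\infty$.

Choose $c\in(0,1)$ with $\max\{n,G_{\min}\}\ge cT$ for large $T$. At sample sizes with $n\ge cT$, Proposition 6 and (2.1) give
$$\rho\le\frac{\mathcal E(T/\bar r)}{c\,T/\bar r}+\frac L{cT}\to0 .$$
At the remaining sample sizes, use (4.2) with $\ell=\lfloor cT/2\rfloor$. Each mutual information there is at most $\mathcal E(T)$, so $\rho\le2\kappa\{\mathcal E(T)+L\}/\ell\to0$. Theorem 5 now applies. ∎

### A.2 Negative results

Call a scored pair *$(m,g)$-good* if $t-mg\ge1$ and $t+g,t+2g,\dots,t+mg\in\mathsf{train}_k$.

**Lemma 11.** *For every $m\ge1$ and $\delta>0$, there are arbitrarily large $T$ for which, for some $g\ge1$, a fraction at least $\eta-\delta$ of the scored pairs is $(m,g)$-good.*

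*Proof.* Choose $u>0$ with $(4\kappa+1)m\sqrt u\le\delta/2$. Choose a large $T$ with $\langle\mathbf 1\{N\le uT\}\rangle\ge\eta-\delta/2$. Draw $g$ uniformly from $\{1,\dots,g^*\}$, where $g^*=\lceil\sqrt u\,T\rceil$.

Discard the pairs within $mg^*$ of either end of the sample. They form a fraction at most $4\kappa m\sqrt u$. Consider a remaining pair with $N\le uT$. For each $i\le m$, at most $uT$ values of $g$ make $t+ig$ a withheld time. So the pair fails to be good with probability at most $m\sqrt u$. The expected fraction of good pairs is therefore at least $\eta-\delta$. ∎

*Proof of Proposition 2(a).* Choose $\delta_j\in(0,1/2)$ with $\sum_j2\delta_j\log(1/\delta_j)\le\varepsilon$. Let $f_j$ be $2\pi$-periodic, equal to $\delta_j^2$ on $|\omega|\le\pi\delta_j$ and to one elsewhere on $[-\pi,\pi]$.

The even function $w=f_j^{-1}/\int f_j^{-1}$ has $\int w=1$ and $\int w^2f_j=1/\int f_j^{-1}\le\delta_j$. Its Fejér means converge in $L^2$. So there is a trigonometric polynomial $C_j$ of degree at most some $m_j$, with real coefficients $C_{j,i}$, such that
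$$C_{j,0}=1,\qquad\int|C_j|^2f_j\le2\delta_j .$$

By Lemma 11, choose increasing $T_j$ and steps $g_j$ such that a fraction at least $\eta-1/j$ of the pairs at size $T_j$ is $(m_j,g_j)$-good. Define
$$f(\omega)=\prod_jf_j(g_j\omega).$$
Then $f\le1$ and $\int\log f=\sum_j\int\log f_j\ge-\varepsilon$. By the Szegő–Kolmogorov formula, the innovation variance is $\exp\int\log f\ge e^{-\varepsilon}$. The process is ergodic and has $\mathcal E(1)\le\varepsilon/2$. Its KL rate to $M_A$ is $\frac12\int(f-1-\log f)\le\varepsilon/2$. The rate to $M_B$ follows because the two covariance matrices are proportional.

Let $v_{k,t}\le1$ be the true variance of $y_t$ given $y_{<t}$ and $y_{\mathsf{train}_k}$. At a good pair, every $y_{t+ig_j}$ with $0<|i|\le m_j$ is among the conditioning variables. Since $f(\omega)\le f_j(g_j\omega)$,
$$v_{k,t}\le\operatorname{var}\Big(\sum_iC_{j,i}\,y_{t+ig_j}\Big)\le\int|C_j(g_j\omega)|^2f_j(g_j\omega)\le2\delta_j .$$

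The forecast of $M_B$ has the true conditional mean and variance $cv_{k,t}$. Thus, for variables $Z_{k,t}$ that are each standard normal,
$$\widehat S(M_B)=\Big\langle-\tfrac12\log(2\pi c\,v_{k,t})-\frac{Z_{k,t}^2}{2c}\Big\rangle .$$
This tends to $+\infty$ in probability along $T_j$, whereas $\widehat S(M_A)\le-\frac12\log2\pi$. So $M_B$ is selected with probability tending to one.

Finally, write $p_t=\mathcal N(a_t,s_t^2)$. Here $e^{-\varepsilon}\le s_t^2\le1$ and $\mathbb Ea_t^2\le1-e^{-\varepsilon}\le\varepsilon$. The formula for Gaussian Rényi divergences gives
$$D_{1/2}(p_t\|q^{M_B}_{k,t})\ge\log\frac{s_t}{2\sqrt{cv_{k,t}}},\qquad D_{3/2}(p_t\|q^{M_A}_{k,t})\le-\log s_t+\tfrac34a_t^2 .$$
The first bound diverges at good pairs, and divergences are nonnegative at the others. The second bound has mean at most $2\varepsilon$. ∎

An *$(m,g)$-comb starting at $s$* is the set $\{s,s+g,\dots,s+(m-1)g\}$. For any *phase* $\theta\in\{0,\dots,mg-1\}$, the combs starting in $\theta+\{0,\dots,g-1\}+mg\mathbb Z$ partition $\mathbb Z$. Call a comb *even* if the sum of a given binary sequence over it is even.

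**Lemma 12.** *Let $g_j\ge1$ and $m_j\ge2$ be integers with $\sum_j1/m_j\le\varepsilon$. There is a stationary ergodic binary process with entropy rate at least $(1-\varepsilon)\log2$ such that, for each $j$, all the $(m_j,g_j)$-combs of some random phase are even.*

*Proof.* Let $X_J$ be the set of sequences with this property for $j\le J$. It is closed and shift invariant. Let $a$ be a multiple of $\prod_{j\le J}m_jg_j$. With all phases zero, a word on $[0,a)$ must satisfy at most $\varepsilon a$ linear equations modulo two. Each solution extends by zeros to a point of $X_J$. So $X_J$ has topological entropy at least $(1-\varepsilon)\log2$.

Topological entropy is the infimum over $a$ of $a^{-1}$ times the logarithm of the number of words of length $a$. Hence $X_J$ has at least $2^{(1-\varepsilon)a}$ words of every length $a$. By compactness, so does $\bigcap_JX_J$. Every nonempty subshift carries an ergodic measure whose entropy equals its topological entropy (Walters, 1982, Chapter 8). ∎

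*Proof of Proposition 2(b).* Choose $m_j$ with $\sum_j1/m_j\le\varepsilon$, and put $d_j=jm_j$. By Lemma 11, choose increasing $T_j$ and steps $g_j$ such that a fraction at least $\eta-1/j$ of the pairs is $((d_j+1)m_j,g_j)$-good. Take the process of Lemma 12.

The expected KL divergence of $p_t$ from a fair coin is at most $\varepsilon\log2$. By Pinsker's inequality, $\mathbb E\max_xp_t(x)\le\frac12+\sqrt\varepsilon$. This bounds $\mathbb ES$ for every candidate.

Now fix $T=T_j$ and drop the subscript $j$. Call $s$ *credible* if the combs starting at $s-mg,s-2mg,\dots,s-dmg$ are all even. Let $O_s$ be the event that $s$ is credible and its own comb is odd. The events $O_s,O_{s+mg},\dots,O_{s+dmg}$ are disjoint, so stationarity gives $\Pr(O_s)\le1/(d+1)$.

At a good pair, consider the $m$ combs that contain $t$. Whether their starting points are credible is determined by $y_{<t}$, and at least one is credible by Lemma 12. The candidate takes the first credible one and guesses the value of $y_t$ that makes it even. All other entries of that comb lie in the past or in the training set. The error probability is at most $m/(d+1)\le1/j$.

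At all other pairs the candidate guesses zero, which contributes nothing to $\mathbb E(\widehat S-S)$. For large $j$, therefore,
$$\mathbb E(\widehat S-S)\ge(\eta-1/j)\big(\tfrac12-\sqrt\varepsilon-1/j\big),\qquad\mathbb E\widehat S\ge(\eta-1/j)(1-1/j).\qquad∎$$

*Proof of Theorem 3(b).* If (F) fails, apply Proposition 2. If (L) fails, there are $\ell$ and $c>0$ such that $\langle\mathbf 1\{G\le\ell\}\rangle\ge c$ along a subsequence.

Take either the stationary Gaussian AR(1) process with coefficient $1/2$, or the stationary Markov chain on $\{\pm1\}$ that changes sign with probability $1/4$. In both, $\mathbb E(y_{t+g}\mid y_t,y_{t-1},\dots)=2^{-g}y_t$. So $y_t$ and $y_{t+g}$ are dependent given $y_{t-1}$. In both, maximal correlations decay geometrically.

Let $M_A$ issue $p_t$. Let $M_B$ issue the law of $y_t$ given $(y_{t-1},y_{t+G})$ when $t>1$ and $G\le\ell$, and $p_t$ otherwise.

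Each of $\widehat S(M_B)-\widehat S(M_A)$ and $R_{1/2}(M_B)$ is a weighted sum of shifts of $\ell$ fixed square-integrable functions of $(y_{t-1},\dots,y_{t+\ell})$. These functions have positive means. The total weight is at least $c-\kappa/T$, and the weight at any time is at most $\kappa/T$. Both quantities therefore have means bounded away from zero and variances $O(1/T)$.

So $M_B$ is selected with probability tending to one along the subsequence, while $R_{3/2}(M_A)=0$. This violates the first part of Definition 1. ∎

*Proof of Corollary 4.* In (a), we have $N\le n$ and
$$(\bar r-1)/n\le\langle\mathbf 1\{G\le\ell\}\rangle\le\ell\bar r/n .$$
If $\liminf n/T=0$, then (F) fails. Otherwise (L) is equivalent to $\bar r=o(T)$.

In (b), we have $N\le b+h$, $G_{\min}>h$ and $\langle\mathbf 1\{G\le\ell\}\rangle\le\ell/b$. If $\liminf(b+h)/T=0$, then (F) fails. Otherwise the hypotheses of Theorem 3(a) hold. In both parts, Theorem 3 gives the result. ∎

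### A.3 The number of folds

*Proof of Proposition 7.* Let $H(a)$ be the entropy of $a$ consecutive observations. Then $\bar H(a)=H(a)/a$ is nonincreasing and at most $\log|\mathcal A|$. Write $b=T/K$.

The last fold leaks nothing. For a fold ending at $e$ with $\min(e,T-e)\ge a$,
$$\Lambda(\mathsf{test}_k,\mathsf{train}_k)\le H(e)+H(T-e)-H(T)\le T\{\bar H(a)-\bar H(T)\}.$$
Taking $a=b=2^j$ gives $\lambda\le K\{\bar H(2^j)-\bar H(2^{j+\lceil\log_2K\rceil})\}$. The sum over $j$ telescopes, which proves (a).

For (b), take $a=2^{j-i}$. Apart from the last fold, at most $2^{1-i}K_j$ folds have $\min(e,T-e)<a$, and each leaks at most $b\log|\mathcal A|$. Hence
$$\lambda\le2^{1-i}\log|\mathcal A|+K_j\{\bar H(2^{j-i})-\bar H(2^j)\}.$$
Suppose $\liminf\lambda>0$, and fix a large $i$. For large $j$, $1/K_j$ is then at most a constant times the expression in braces, which is summable. So $\sum_j1/K_j<\infty$.

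Conversely, suppose $\sum_j1/K_j<\infty$. Choose integers $m_j=o(K_j)$ with $\sum_j1/m_j<\infty$, and discard finitely many $j$ so that this sum is at most $1/2$. Apply Lemma 12 with $g_j=b=2^j/K_j$.

Each comb meets a test block at most once. Except in at most $2m_j$ folds near the ends, the block is therefore determined by the training data and the phase. For large $j$ the phase takes at most $T$ values. Each such fold leaks
$$H(y_{\mathsf{test}_k}\mid y_{<\min\mathsf{test}_k})-H(y_{\mathsf{test}_k}\mid y_{\mathsf{train}_k})\ge\tfrac12b\log2-\log T .$$
Since $b\ge\sqrt T$, we obtain $\liminf\lambda\ge\frac12\log2$. ∎

### A.4 Autoregressions

*Proof of Theorem 8.* Extend the recursion beyond $T$ if necessary, and define
$$J(g)=I(y_s,\dots,y_{s+g-1};\,(y_t)_{t\ge s+g}\mid y_{<s}).$$
By the Markov property, only the first $p$ future values matter.

Let $\Phi$ be the $(g+p)\times g$ matrix that maps the coefficients of a polynomial $u$ of degree less than $g$ to those of $\phi u$. Given the past, the covariance matrix of the block has determinant $\sigma^{2g}$. Given the future as well, its precision matrix is $\Phi^\top\Phi/\sigma^2$. Thus $J(g)=\frac12\log\det(\Phi^\top\Phi)$, which does not depend on $s$. The chain rule and the Schur complement formula give
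$$I(y_s;\,(y_t)_{t\ge s+g}\mid y_{<s})=J(g)-J(g-1)=\log\min_{u(0)=1,\ \deg u<g}\|\phi u\|_2, \tag{A.4}$$
where $\|\cdot\|_2$ is the Euclidean norm of the coefficients. It suffices to bound $J(b)$ and (A.4), since the training set contains only part of the future. Under the stated conditions for equality and for the lower bound, it contains the $p$ values that matter.

*Part (a).* Write $\phi(z)=\prod_{j=1}^p(1-x_jz)$ with $|x_j|\le1$. The entries of $\Phi$ are, up to alternating signs, elementary symmetric polynomials in $x$. By the dual Jacobi–Trudi identity, its maximal minors are $\pm s_\pi(x)$. Here $s_\pi$ is the Schur polynomial, and $\pi$ ranges over partitions with at most $p$ parts, each at most $g$.

The Cauchy–Binet formula gives the following special case of an identity of Gessel (1990):
$$\det(\Phi^\top\Phi)=\sum_\pi|s_\pi(x)|^2 .$$
Schur polynomials have nonnegative coefficients, so the sum is largest at $x=(1,\dots,1)$. There it counts pairs of semistandard tableaux of a common shape $\pi$ with entries at most $p$. Such pairs correspond to plane partitions in a $p\times p\times g$ box. By MacMahon's formula, their number is
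$$\prod_{i,j=1}^p\frac{g+i+j-1}{i+j-1}$$
(Stanley, 1999, Sections 7.16, 7.20 and 7.21). This proves (a).

*Part (b), lower bound.* At $\phi(z)=(1-z)^p$, the quantity (A.4) equals
$$\Lambda_p(g)-\Lambda_p(g-1)=\frac12\sum_{i=0}^{p-1}\log\Big(1+\frac p{g+i}\Big)\ge\frac{p^2}{2(g+2p)}\ge\frac{p^2}{4(g+p)} .$$

*Part (b), upper bound.* We use the solution of a problem of Halász by Lachance et al. (1979), and include the construction. Bounds of this order are also known for exponential sums (Kós, 2008).

Put $d=\lceil g/p\rceil+1$ and $a=\cos(\pi/2d)$. Let $\tau(\omega)=\mathsf T_d(a\cos(\omega/2))$, where $\mathsf T_d$ is the Chebyshev polynomial. The formula $\Psi(e^{i\omega})=2a^{-d}e^{id\omega/2}\tau(\omega)$ defines a real polynomial of degree $d$ with $\Psi(0)=1$.

The polynomial $\psi(z)=\Psi(z)-z\Psi'(z)/d$ has degree at most $d-1$ and satisfies $\psi(0)=1$. On the unit circle,
$$\psi(e^{i\omega})=a^{-d}e^{id\omega/2}\{\tau(\omega)+2i\tau'(\omega)/d\}.$$
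Since $\tau(0)=\tau'(0)=0$, we have $\psi(1)=0$. Write $a\cos(\omega/2)=\cos\vartheta$. Then $\tau=\cos d\vartheta$ and $|\vartheta'|\le1/2$, so $|\psi|\le a^{-d}$ on the circle and hence on the disc.

It follows that $\prod_j\psi(x_jz)=\phi(z)u(z)$ for a real polynomial $u$ with $u(0)=1$ and $\deg u\le p(d-2)<g$. By Parseval's identity, $\|\phi u\|_2\le a^{-dp}$. The function $x^{-2}\log\sec x$ is increasing, and $\pi/2d\le\pi/4$. So (A.4) is at most
$$pd\log\sec\frac\pi{2d}\le\frac{(2\log2)\,p}{d}\le\frac32\,\frac{p^2}{g+p}.\qquad∎$$

*Proof of Corollary 9.* For $\mathsf{test}_k=(e-b,e]$, apply Lemma 10 with $A=\mathsf{test}_k$, $F=(e,T]$ and the variables $\xi^\pm$ for the logarithmic score. Call the result $V_k$. As in the proof of Theorem 5,
$$R_{1-\alpha}(\widehat M)\le\min_MR_{1+\alpha}(M)+\frac2{\alpha b}\,\bar V,\qquad\bar V=\frac1K\sum_kV_k .$$

Let
$$\iota_k=\log\frac{dP}{dQ_{A,F}}=\log\frac{p(y_F\mid y_{\le e})}{p(y_F\mid y_{\le e-b})}.$$
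Lemma 10 gives $\mathbb E\exp(V_k-\iota_k)\le e^L$.

Factor both densities in time order. At most the first $p$ factors differ. Each contributes
$$\log(\tilde\sigma_s/\sigma)-\varepsilon_s^2/2+\tilde\varepsilon_s^2/2,$$
where $\tilde\sigma_s$ and $\tilde\varepsilon_s$ are the prediction standard deviation and the standardized innovation when the test block is omitted. The $\tilde\varepsilon_s$ are independent standard normal variables. The logarithms sum to $\mathbb E\iota_k\le\Lambda_p(b)$. Thus $\iota_k\le\Lambda_p(b)+\chi_k/2$, where $\chi_k$ is chi-squared with at most $p$ degrees of freedom.

Hölder's inequality gives
$$\mathbb E\exp\frac{V_k-\Lambda_p(b)}3\le\big(\mathbb Ee^{V_k-\iota_k}\big)^{1/3}\big(\mathbb Ee^{\chi_k/4}\big)^{2/3}\le e^{(L+p)/3}.$$
By convexity, the same bound holds with $\bar V$ in place of $V_k$. Markov's inequality completes the proof. ∎
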